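\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ten}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Quantum Vertex Algebras and Group-like Elements]{$H_D$-Quantum
  Vertex Algebras and Group-like Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Anguelova and Bergvelt constructed $H_D$-quantum vertex algebras from
  bicharacters on commutative and cocommutative bialgebras with an action of
  $H_D=\mathbb{C}[D]$. We give a short proof of their theorem. Every element
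  of the bialgebra is a coefficient of a group-like element defined over a
  finite extension of the scalars, and on group-like elements the braiding
  and translation maps act as scalars. The axioms then follow from the
  multiplicativity of the bicharacter and Taylor's formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The simplest vertex operators are the exponential ones attached to the points
of a lattice: a product of two of them is a scalar function times their
normal ordered product. The quantum vertex operators with which Jing,
\cite{Jing}, generates the Hall-Littlewood polynomials share this property.
For other states the single scalar is replaced by a sum over contractions,
and calculations become much longer. We show here that, in checking the
axioms for a large class of quantum vertex algebras, one may treat every
state as if it were an exponential.

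Quantum vertex algebras have been axiomatized in different ways by Frenkel
and Reshetikhin, \cite{FR}, by Etingof and Kazhdan, \cite{EK}, and by
Borcherds, \cite{Bor}. Our subject is the $H_D$-quantum vertex algebras of
Anguelova and Bergvelt, \cite{AB}, which were designed to accommodate Jing's
operators. In these a braiding map corrects the failure of locality, and a
translation map corrects the failure of translation covariance. The main
theorem of \cite{AB}, Theorem 22.15, builds such a structure from a
bicharacter $r$ on a commutative and cocommutative bialgebra $V$.

The bicharacter construction is due to Borcherds, who modelled it on the
twisted product $a\circ b=r(a,b)ab$ of a group ring. (For its relation to
Wick's theorem see \cite{BFFO}.) His theorem, \cite[Theorem 4.2]{Bor},
produces a different structure, which has no translation map. The proof in
\cite{AB} consists of thirteen lemmas and corollaries, and its main steps are
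calculations with iterated coproducts. Anguelova, \cite{Ang}, extends the
theorem to Hopf superalgebras by the same method. There are also
constructions using vertex bialgebras, due to Li, \cite{Li}, and to Jing,
Kong, Li and Tan, \cite{JKLT}, but these stay within the translation
covariant theory.

Our proof reduces the theorem to the calculation one would do in a group
ring. The axioms are multilinear, so they can be tested on group-like
elements, provided we allow the scalars to be extended. On such elements
convolution is multiplication of functions, and no coproducts are left to
keep track of. The principle behind this reduction is classical. It is the
description of a cocommutative coalgebra by its points, used in the theory of
formal groups, \cite{Gab}, and it rests on the local finiteness of
coalgebras, \cite{Sw}. Our contribution is its application to this theorem.
We prove the form of the principle that we need, so that the argument is
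self-contained.

Two assumptions on $r$ are needed that the statement in \cite{AB} leaves
tacit. One is covariance, which is used in the proof there. The other is that
$r\inv$, like $r$, has no pole at $z_2=0$; this is automatic for Hopf
algebras. We show that both follow from the conclusion of the theorem, so
that no generality is lost by making them. We also correct a misprint in one
axiom, see Remark \ref{rem:misprint}.

The paper is arranged as follows. Sections \ref{sec:axioms} and
\ref{sec:bichar} contain the definitions. The proof occupies the next two
sections: in Section \ref{sec:grouplike} we reduce to group-like elements,
and in Section \ref{sec:proof} we verify the axioms and arrive at Theorem
\ref{thm:main}. Section \ref{sec:necessity} shows that the two assumptions
are necessary, and Section \ref{sec:examples} gives examples.

\section{$H_D$-Quantum Vertex Algebras}
\label{sec:axioms}

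Put $k=\mathbb{C}[[t]]$ and $H_D=\mathbb{C}[D]$. All maps, including $D$, are
$k$-linear, and tensor products are over $k$. For a free $k$-module $M$, a
symbol such as $M[[z]][z\inv][[t]]$ stands for the inverse limit of the
spaces $(M/t^nM)[[z]][z\inv]$. Maps are applied to series coefficientwise. We
write $i_{z_1;z_2}$ for expansion in the region $\abs{z_1}>\abs{z_2}$, and
$i_w$ for Taylor expansion in whichever of the variables $w,w_1,w_2$ occur.
The flip of $M\ten M$ is $\tau$, and superscripts as in $S^{13}$ name the
tensor factors on which a map acts.

\begin{defn}[{\cite[Definition 3.1]{AB}}]\label{defn:qva}
  An \emph{$H_D$-quantum vertex algebra} is a free $k$-module $V$ with an
  action of $H_D$, a vector $1\in V$, and maps
  \begin{align*}
    X_{z_1,z_2}&\colon V^{\ten2}\to
      V[[z_1,z_2]][z_1\inv,(z_1-z_2)\inv][[t]],\\
    S^{(\tau)}_{z_1,z_2}&\colon V^{\ten2}\to
      V^{\ten2}[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)\inv][[t]],\\
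    S^{(\gamma)}_{z_1,z_2}&\colon V^{\ten2}\to
      V^{\ten2}[z_1^{\pm1},z_2,(z_1+\gamma)^{\pm1},(z_1-z_2)\inv][[t]],
  \end{align*}
  called the singular multiplication, the braiding map and the translation
  map. They must satisfy the following axioms, in which $S$ is either of
  $S^{(\tau)}$, $S^{(\gamma)}$, and $Y(a,z)b=X_{z,0}(a\ten b)$.

  \smallskip\noindent\textbf{(Vacuum)}
  \begin{align}
    X_{z_1,z_2}(a\ten1)&=e^{z_1D}a,&
    X_{z_1,z_2}(1\ten a)&=e^{z_2D}a,\label{eq:vacX}\\
    S_{z_1,z_2}(a\ten1)&=a\ten1,&
    S_{z_1,z_2}(1\ten a)&=1\ten a.\label{eq:vacS}
  \end{align}
  \textbf{($H_D$-covariance)}
  \begin{align}
    X_{z_1,z_2}(1\ten D)&=\partial_{z_2}X_{z_1,z_2},\label{eq:covX}\\
    S_{z_1,z_2}(1\ten e^{wD})&=(1\ten e^{wD})\,i_wS_{z_1,z_2+w},
      \label{eq:covS}\\
    e^{\gamma D}X_{z_1,z_2}S^{(\gamma)}_{z_1,z_2}&=
      X_{z_1+\gamma,z_2+\gamma}.\label{eq:transl}
  \end{align}
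  \textbf{(Yang-Baxter)}
  \begin{equation}\label{eq:YB}
    S^{12}_{z_1,z_2}S^{13}_{z_1,z_3}S^{23}_{z_2,z_3}=
    S^{23}_{z_2,z_3}S^{13}_{z_1,z_3}S^{12}_{z_1,z_2}.
  \end{equation}
  \textbf{(Compatibility with Multiplication)}
  \begin{align}
    S_{z_1,z_2}(X_{w_1,w_2}\ten1)&=(X_{w_1,w_2}\ten1)\,
      i_wS^{23}_{z_1+w_2,z_2}S^{13}_{z_1+w_1,z_2},\label{eq:compL}\\
    S_{z_1,z_2}(1\ten X_{w_1,w_2})&=(1\ten X_{w_1,w_2})\,
      i_wS^{12}_{z_1,z_2+w_1}S^{13}_{z_1,z_2+w_2}.\label{eq:compR}
  \end{align}
  \textbf{(Group Properties)}
  \begin{gather}
    S^{(\tau)}_{z_1,z_2}\,\tau\,S^{(\tau)}_{z_2,z_1}\,\tau=1,
      \label{eq:unitary}\\
    S^{(\gamma_1)}_{z_1,z_2}S^{(\gamma_2)}_{z_1+\gamma_1,z_2+\gamma_1}=
      S^{(\gamma_1+\gamma_2)}_{z_1,z_2},\qquad
      S^{(\gamma=0)}_{z_1,z_2}=1.\label{eq:group}
  \end{gather}
  \textbf{(Locality)} Given $a,b\in V$ and $n\ge0$, there is an $N\ge0$ such
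  that for every $c\in V$ we have, modulo $t^n$,
  \begin{multline}\label{eq:loc}
    (z_1-z_2)^N\,Y(a,z_1)Y(b,z_2)c\\
    \equiv(z_1-z_2)^N\,X_{z_2,0}(1\ten X_{z_1,0})
    \bigl(i_{z_2;z_1}S^{(\tau)}_{z_2,z_1}(b\ten a)\ten c\bigr).
  \end{multline}
\end{defn}

\begin{remark}\label{rem:misprint}
  In \cite[(3.7)]{AB} the two shifts $w_1,w_2$ of $z_1$ in \eqref{eq:compL}
  are printed the other way round. The calculation in the proof of
  \cite[Lemma 22.10]{AB} attaches $w_1$ to the first tensor factor, as we do.
  The printed form cannot be intended. On $a\ten1\ten c$ it reads
  \[
    S_{z_1,z_2}(e^{w_1D}a\ten c)=
    (e^{w_1D}\ten1)\,i_wS_{z_1+w_2,z_2}(a\ten c),
  \]
  which forces $S$ to be independent of $z_1$. This is false in the main
  example of \cite{AB}, see \eqref{eq:HL}.
\end{remark}

\section{Bicharacters}
\label{sec:bichar}

From now on $V$ is an \emph{$H_D$-bialgebra}: a commutative and cocommutative
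$k$-bialgebra, free as a $k$-module, with an operator $D$ such that
\[
  D(ab)=(Da)b+a(Db),\qquad \Delta D=(D\ten1+1\ten D)\Delta,\qquad
  \epsilon D=0.
\]
Thus $e^{zD}$ preserves the product, unit, coproduct and counit. We write
$\Delta a=a'\ten a''$, and $\rho(a,b)$ for the value of a map $\rho$ on
$a\ten b$. Let
\[
  W=\mathbb{C}[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)\inv][[t]],\qquad
  W_0=\mathbb{C}[z_1^{\pm1},z_2,(z_1-z_2)\inv][[t]].
\]

A \emph{bicharacter} is a map $r=r_{z_1,z_2}\colon V^{\ten2}\to W$ with
$r(a,1)=r(1,a)=\epsilon(a)$ and
\[
  r(ab,c)=r(a,c')\,r(b,c''),\qquad r(a,bc)=r(a',b)\,r(a'',c).
\]
It is \emph{covariant} if $r(Da,b)=\partial_{z_1}r(a,b)$ and
$r(a,Db)=\partial_{z_2}r(a,b)$. It is \emph{regular} if its values lie in
$W_0$; this is the Vertex Operator Assumption of \cite{AB}. It is
\emph{invertible} if it has an inverse $r\inv\colon V^{\ten2}\to W$ for the
convolution product $(\rho*\sigma)(a,b)=\rho(a',b')\,\sigma(a'',b'')$, whose
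unit is $\epsilon\ten\epsilon$. If $V$ is a Hopf algebra, then $r\inv$ is
obtained by applying the antipode to the first argument of $r$. So in that
case $r\inv$ exists, and is regular when $r$ is.

Let $r$ be invertible and regular. Put
\[
  r^\tau_{z_1,z_2}(a,b)=r_{z_2,z_1}(b,a),\quad
  r^\gamma_{z_1,z_2}=r_{z_1+\gamma,z_2+\gamma},\quad
  R=r\inv*r^\tau,\quad R^\gamma=r\inv*r^\gamma.
\]
For any scalar valued map $\rho$ on $V^{\ten2}$ let
$S^\rho(a\ten b)=a'\ten b'\,\rho(a'',b'')$. The maps that \cite{AB}
associates to $r$ are
\begin{equation}\label{eq:maps}
  X_{z_1,z_2}=m\,(e^{z_1D}\ten e^{z_2D})\,S^{r},\qquad
  S^{(\tau)}=S^{R},\qquad S^{(\gamma)}=S^{R^\gamma},
\end{equation}
where $m$ is the product of $V$. Each $S^\rho(a\ten b)$ is a finite sum of
tensors with scalar coefficients, so the compositions in Definition
\ref{defn:qva} make sense for these maps.

\section{Intermezzo on Group-like Elements}
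\label{sec:grouplike}

Call a commutative $k$-algebra $K$ \emph{finite} if it is a free $k$-module
of finite rank, and put $V_K=V\ten K$. We extend all maps $K$-linearly, and
take tensor products of elements of $V_K$ over $K$. Since $M\ten K$ is just a
finite sum of copies of $M$, this extension commutes with forming any of our
spaces of series. An element $g\in V_K$ is \emph{group-like} if
$\Delta g=g\ten g$ and $\epsilon(g)=1$.

For instance, if $h$ is primitive then $h^n/n!$ is the coefficient of
$\eta^n$ in $e^{\eta h}$, which is group-like over $K=k[\eta]/(\eta^{n+1})$.
Every element of $V$ arises in a similar way.

\begin{lem}\label{lem:point}
  For each $v\in V$ there are a finite algebra $K$, a group-like $g\in V_K$
  and a $k$-linear map $\lambda\colon K\to k$ such that $(1\ten\lambda)g=v$.
\end{lem}

\begin{proof}
  The dual $V^*=\Hom_k(V,k)$ is a commutative algebra under convolution, with
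  unit $\epsilon$, and it acts on $V$ by $f\cdot v=v'f(v'')$. Let
  $K=V^*/\Ann(v)$, and write $\bar f$ for the class of $f$. Choose a basis
  $e_i$ of $V$, with coordinate functions $e^i$, and write
  $\Delta v=\sum v_i\ten e_i$. Then
  \[
    f\cdot v=\sum f(e_i)\,v_i,\qquad v_i=e^i\cdot v,
  \]
  and almost all $v_i$ vanish. So $K\cong V^*\cdot v$ is a finitely generated
  submodule of $V$. As $k$ is a principal ideal domain, $K$ is finite.

  The same formula shows that $g=\sum e_i\ten\overline{e^i}$ is a finite sum,
  and that $f(g)=\bar f$ for all $f\in V^*$. Hence $\epsilon(g)=1$, and
  \[
    (f\ten h)(\Delta g)=\overline{f*h}=\bar f\,\bar h=(f\ten h)(g\ten g)
  \]
  for all $f,h\in V^*$. Thus $g$ is group-like. Finally
  $\lambda(\bar f)=\epsilon(f\cdot v)=f(v)$ is well defined, and
  $(1\ten\lambda)g=\sum e^i(v)e_i=v$.
\end{proof}

\begin{cor}[\textbf{Reduction to group-like elements}]\label{cor:reduce}
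  Two $k$-linear maps on $V^{\ten p}$ are equal if they agree on
  $g_1\ten\dots\ten g_p$ for all finite $K$ and all group-like
  $g_1,\dots,g_p\in V_K$.
\end{cor}

\begin{proof}
  Given $v_1,\dots,v_p\in V$, choose $(K_j,g_j,\lambda_j)$ for $v_j$ as in
  Lemma \ref{lem:point}. Let $K=K_1\ten\dots\ten K_p$ and
  $\lambda=\lambda_1\ten\dots\ten\lambda_p$. Then $1\ten\lambda$ commutes
  with both maps, and it sends $g_1\ten\dots\ten g_p$ to
  $v_1\ten\dots\ten v_p$.
\end{proof}

\section{$H_D$-Quantum Vertex Algebras from Bicharacters}
\label{sec:proof}

In this section $r$ is an invertible, regular and covariant bicharacter. We
abbreviate $a[z]=e^{zD}a$, and we apply the term group-like also to power
series $g$ with coefficients in $V_K$ that satisfy $\Delta g=g\ten g$ and
$\epsilon(g)=1$. If $a,b$ are group-like, then so are $ab$ and $a[z]$.
Moreover the definitions of Section \ref{sec:bichar} become
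\begin{equation}\label{eq:scalar}
  S^\rho(a\ten b)=\rho(a,b)\;a\ten b,\qquad
  X_{z_1,z_2}(a\ten b)=r_{z_1,z_2}(a,b)\;a[z_1]\,b[z_2],
\end{equation}
and $(\rho*\sigma)(a,b)=\rho(a,b)\sigma(a,b)$. In particular $r(a,b)$ is a
unit, and
\begin{equation}\label{eq:ratios}
  R_{z_1,z_2}(a,b)=\frac{r_{z_2,z_1}(b,a)}{r_{z_1,z_2}(a,b)},\qquad
  R^\gamma_{z_1,z_2}(a,b)=
  \frac{r_{z_1+\gamma,z_2+\gamma}(a,b)}{r_{z_1,z_2}(a,b)}.
\end{equation}

\begin{lem}\label{lem:rules}
  Let $\rho$ be $r$, $R$ or $R^\gamma$. For group-like $a,b,c$ we have
  $\rho(a,1)=\rho(1,a)=1$ and
  \begin{align*}
    \rho(ab,c)&=\rho(a,c)\rho(b,c),&
    \rho_{z_1,z_2}(a[w],b)&=i_w\rho_{z_1+w,z_2}(a,b),\\
    \rho(a,bc)&=\rho(a,b)\rho(a,c),&
    \rho_{z_1,z_2}(a,b[w])&=i_w\rho_{z_1,z_2+w}(a,b).
  \end{align*}
\end{lem}

\begin{proof}
  For $r$ these rules are the definition of a bicharacter and, by covariance,
  Taylor's formula. They persist when we transpose or shift $r$, and when we
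  form the quotients \eqref{eq:ratios}.
\end{proof}

\begin{lem}\label{lem:identities}
  The maps \eqref{eq:maps} satisfy \eqref{eq:vacX}--\eqref{eq:group}.
\end{lem}

\begin{proof}
  By Corollary \ref{cor:reduce} we may evaluate on group-like $a,b,c\in V_K$,
  using \eqref{eq:scalar} and Lemma \ref{lem:rules}. Write $s$ for $R$ or
  $R^\gamma$, according as $S$ is $S^{(\tau)}$ or $S^{(\gamma)}$.

  \emph{Vacuum.} This follows from $1[z]=1$ and $\rho(a,1)=\rho(1,a)=1$.

  \emph{$H_D$-covariance.} Axiom \eqref{eq:covX} is the coefficient of $w$ in
  \[
    X_{z_1,z_2}(a\ten b[w])=i_wr_{z_1,z_2+w}(a,b)\;a[z_1]\,b[z_2+w]
    =i_wX_{z_1,z_2+w}(a\ten b).
  \]
  Both sides of \eqref{eq:covS} give $i_ws_{z_1,z_2+w}(a,b)\;a\ten b[w]$. By
  \eqref{eq:ratios}, both sides of \eqref{eq:transl} give
  $r_{z_1+\gamma,z_2+\gamma}(a,b)\;a[z_1+\gamma]\,b[z_2+\gamma]$.

  \emph{Yang-Baxter.} Both sides multiply $a\ten b\ten c$ by the same three
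  scalars.

  \emph{Compatibility with multiplication.} The two sides of \eqref{eq:compL}
  are the vector $r_{w_1,w_2}(a,b)\;a[w_1]b[w_2]\ten c$ multiplied by the two
  sides of
  \[
    s_{z_1,z_2}(a[w_1]b[w_2],c)=
    i_w\,s_{z_1+w_1,z_2}(a,c)\,s_{z_1+w_2,z_2}(b,c).
  \]
  Those of \eqref{eq:compR} are $r_{w_1,w_2}(b,c)\;a\ten b[w_1]c[w_2]$
  multiplied by the two sides of
  \[
    s_{z_1,z_2}(a,b[w_1]c[w_2])=
    i_w\,s_{z_1,z_2+w_1}(a,b)\,s_{z_1,z_2+w_2}(a,c).
  \]
  Both equalities hold by Lemma \ref{lem:rules}.

  \emph{Group properties.} By \eqref{eq:ratios} the scalars
  $R_{z_1,z_2}(a,b)$ and $R_{z_2,z_1}(b,a)$ are reciprocal. The product
  $R^{\gamma_1}_{z_1,z_2}(a,b)R^{\gamma_2}_{z_1+\gamma_1,z_2+\gamma_1}(a,b)$
  telescopes to $R^{\gamma_1+\gamma_2}_{z_1,z_2}(a,b)$, and
  $R^{\gamma}(a,b)=1$ at $\gamma=0$.
\end{proof}

\begin{lem}[\textbf{Locality}]\label{lem:locality}
  The maps \eqref{eq:maps} satisfy \eqref{eq:loc}.
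\end{lem}

\begin{proof}
  First let $a,b,c\in V_K$ be group-like. Since $r$ is regular, we can put
  its second variable equal to zero in \eqref{eq:scalar} and in Lemma
  \ref{lem:rules}. For group-like $g$ this gives
  \begin{equation}\label{eq:Y}
    Y(a,z)g=r_{z,0}(a,g)\,a[z]\,g,\qquad
    r_{z_1,0}(a,b[z_2])=i_{z_1;z_2}r_{z_1,z_2}(a,b).
  \end{equation}
  Taking $g=c$ and then $g=b[z_2]c$, we find
  \begin{gather*}
    Y(a,z_1)Y(b,z_2)c=i_{z_1;z_2}r_{z_1,z_2}(a,b)\cdot E,\\
    E=r_{z_1,0}(a,c)\,r_{z_2,0}(b,c)\;a[z_1]\,b[z_2]\,c
    \in V_K[[z_1,z_2]][z_1\inv,z_2\inv][[t]].
  \end{gather*}
  Interchanging $(a,z_1)$ and $(b,z_2)$ does not change $E$. So, apart from
  the factor $(z_1-z_2)^N$, the right side of \eqref{eq:loc} is
  \[
    i_{z_2;z_1}\bigl(R_{z_2,z_1}(b,a)\,r_{z_2,z_1}(b,a)\bigr)\cdot E
    =i_{z_2;z_1}r_{z_1,z_2}(a,b)\cdot E.
  \]
  Choose $N$ such that $(z_1-z_2)^Nr_{z_1,z_2}(a,b)$ is congruent modulo
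  $t^n$ to a Laurent polynomial $P$ in $z_1,z_2$. Then both sides of
  \eqref{eq:loc} are congruent to $PE$. This $N$ does not depend on $c$, and
  it remains valid if we extend the scalars further.

  Now let $v_1,v_2\in V$ be arbitrary. Choose $(K_1,a,\lambda_1)$ and
  $(K_2,b,\lambda_2)$ for them as in Lemma \ref{lem:point}, and choose $N$
  for $a,b$ as above. For any $v_3\in V$, with data $(K_3,c,\lambda_3)$, the
  congruence for $a,b,c$ holds over $K_1\ten K_2\ten K_3$ with this same $N$.
  Applying $\lambda_1\ten\lambda_2\ten\lambda_3$ gives the congruence for
  $v_1,v_2,v_3$.
\end{proof}

Together the last two lemmas give the theorem of Anguelova and Bergvelt.

\begin{thm}[\textbf{Bicharacter construction}]\label{thm:main}
  Let $V$ be an $H_D$-bialgebra, and $r$ an invertible, regular and covariant
  bicharacter on $V$. Then the maps \eqref{eq:maps} satisfy all the axioms
  \eqref{eq:vacX}--\eqref{eq:loc}. If $r\inv$ is regular, as it always is
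  when $V$ is a Hopf algebra, they make $V$ an $H_D$-quantum vertex algebra.
  Otherwise the same is true once $S^{(\gamma)}$ is allowed a pole at
  $z_2=0$.
\end{thm}

\begin{proof}
  Only the targets of the maps remain to be checked. They are as required for
  $X$, because $r$ takes values in $W_0$, and for $S^{(\tau)}$, because $R$
  takes values in $W$. The poles of $R^\gamma=r\inv*r^\gamma$ lie on
  $z_1=0$, $z_1+\gamma=0$, $z_1=z_2$ and $z_2=0$, and the last of these does
  not occur if $r\inv$ is regular.
\end{proof}

\begin{remark}\label{rem:npoint}
  The statement in \cite{AB} also mentions a map $X_{z_1,z_2,z_3}$. It is not
  among the data of Definition \ref{defn:qva}, but is the analytic
  continuation of a product of vertex operators. We obtain it, for any number
  of variables, as follows. Define $X_{z_1,\dots,z_p}$ on $V^{\ten p}$ by
  applying $S^{r}_{z_i,z_j}$ to the factors $i,j$ for all $i<j$, then
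  $e^{z_iD}$ to the factor $i$ for all $i$, and then multiplying. On
  group-like elements
  \[
    X_{z_1,\dots,z_p}(a_1\ten\dots\ten a_p)=
    \prod_{i<j}r_{z_i,z_j}(a_i,a_j)\;a_1[z_1]\cdots a_p[z_p].
  \]
  By \eqref{eq:Y}, Lemma \ref{lem:rules} and induction on $p$, the expansion
  of this in the region $\abs{z_1}>\dots>\abs{z_p}$ is
  $Y(a_1,z_1)\cdots Y(a_p,z_p)1$. By Corollary \ref{cor:reduce} the same
  holds for all $a_i\in V$. For $p=3$ compare \cite[Section 3]{Ang}.
\end{remark}

\section{Necessity of the Assumptions}
\label{sec:necessity}

As stated, \cite[Theorem 22.15]{AB} asks only that $r$ be invertible and
regular. The following converse shows that Theorem \ref{thm:main} covers
every such $r$ for which the conclusion is true.

\begin{prop}\label{prop:converse}
  Let $r$ be an invertible and regular bicharacter such that the maps
  \eqref{eq:maps} make $V$ an $H_D$-quantum vertex algebra. Then $r$ is
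  covariant and $r\inv$ is regular.
\end{prop}

\begin{proof}
  We have $\epsilon X=r$ and $(\epsilon\ten\epsilon)S^\rho=\rho$. So
  \eqref{eq:covX} and the coefficient of $w$ in \eqref{eq:covS} give
  $\rho(a,Db)=\partial_{z_2}\rho(a,b)$ for $\rho=r$ and $\rho=R$. As $D$ is a
  coderivation, this also holds for $r*R=r^\tau$, where it says that $r$ is
  covariant in its first argument.

  Next, $R^\gamma=(\epsilon\ten\epsilon)S^{(\gamma)}$ has no pole along
  $z_2=0$. Neither has $r\inv_{z_1+\gamma,z_2+\gamma}$, and so neither has
  their convolution product, which is $r\inv_{z_1,z_2}$.
\end{proof}

\section{Examples}
\label{sec:examples}

To produce covariant bicharacters we quote \cite[Lemmas 2.10 and 2.15]{Bor}.
If $M$ is a commutative and cocommutative bialgebra (or Hopf algebra), then so
is the commutative differential algebra $H_D(M)$ freely generated by $M$. A
bicharacter of $M$, with values in a subalgebra of $W$ stable under
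$\partial_{z_1}$ and $\partial_{z_2}$, extends uniquely to a covariant
bicharacter of $H_D(M)$ with values in that subalgebra.

The main example of \cite{AB}, which contains Jing's operators, has
$M=k[x^{\pm1}]$ with $x$ group-like, and
\[
  r_{z_1,z_2}(x^i,x^j)=\Bigl(\frac{z_1-z_2}{1-tz_2/z_1}\Bigr)^{ij}\in W_0.
\]
Here $V=H_D(M)=k[x^{\pm1},Dx,D^2x,\dots]$ is a Hopf algebra, so it is an
$H_D$-quantum vertex algebra by Theorem \ref{thm:main}. By \eqref{eq:ratios}
the braiding and translation maps multiply $x\ten x$ by
\begin{equation}\label{eq:HL}
  -\frac{1-tz_2/z_1}{1-tz_1/z_2}\qquad\text{and}\qquad
  \frac{1-tz_2/z_1}{1-t(z_2+\gamma)/(z_1+\gamma)}.
\end{equation}

\begin{remark}
  Neither condition in Proposition \ref{prop:converse} is automatic. On
  $V=k[x^{\pm1}]$ with $D=0$, the bicharacter $r(x^i,x^j)=(z_1-z_2)^{ij}$ is
  invertible and regular, but not covariant. On $V=H_D(k[x])$, the covariant
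  extensions of $z_2^{ij}$ and $z_2^{-ij}$ are inverse to each other, by
  uniqueness of the extension. The first is regular and the second is not.
\end{remark}

\end{document}
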